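# Exact Bounds on the Coulomb Singularity at the Metal-Insulator Transition in One-Dimensional Lattice Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of state of a one-dimensional quantum lattice gas with convex long-range repulsion is considered. It is proved that, at any hopping amplitude and any filling, the energy needed to raise the density exceeds its linear term by at least the electrostatic energy of a Wigner crystal of the added charges. A finite-chain form of this inequality holds at all temperatures and with disorder. For a Mott insulator with strong on-site repulsion, whose ground state contains virtual doublon-hole pairs, the bound is shown to be asymptotically exact at the transition. For Coulomb forces screened by a gate at distance $D$, the error at doping $n$ is $O(n^{5/2})$ uniformly in $D$. This establishes the logarithmic singularity of the compressibility and its crossover function in a microscopic model. For a repulsion $r^{-\sigma}$ with $1<\sigma<2$, the onset exponent of the density is proved to be $1/\sigma$.

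---

The way charge enters a Mott insulator, once the chemical potential $\mu$ passes the gap edge $\Delta$, is a basic characteristic of a correlated system. In one dimension with short-range forces, the added charges behave as free spinless fermions and their density grows as $n\propto(\mu-\Delta)^{1/2}$ [1–3].

Krive, Nersesyan, Jonson and Shekhter [4] argued that Coulomb forces change this law. They represented the doped insulator by point-like solitons, placed these on a Wigner lattice [5,6], and estimated the zero-point energy to be small. For a chain at distance $D$ from a gate they found $\kappa^{-1}=\partial\mu/\partial n\simeq2e^2\ln(nD)$, with a crossover to a power law at $nD\sim1$. Later work refined the energy of a wire of point electrons [7] and treated lattice models numerically or variationally [8,9]. The classical lattice gas with convex repulsion is exactly solved [10–12]. Rigorous work on quantum models has bounded the extent of the Mott phase [13,14], and the square-root law has recently been proved for dimers with weak short-range interactions [15].

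As far as we know, the Coulomb law has not been derived from a microscopic Hamiltonian, and no exact counterpart is known when the carriers are not well separated. The obstacle is that the insulator is not empty. Its virtual pairs outnumber the carriers as $n\to0$, and they feel the same long-range force.

In this paper we obtain two exact results. The first is that the Wigner-crystal energy, used in [4] as a low-density approximation, gives a lower bound at every coupling and every filling. This requires no small parameter and no assumption about the carriers. The second is a matching upper bound near the Mott transition at large on-site repulsion, with the virtual pairs included to all orders. Together they show that the polarization of the insulator shifts $\Delta$ but renormalizes neither the coefficient of the logarithm nor the constant under it.

Consider an open chain of $L$ sites whose charges $q_x$ take values in a finite interval $I$ of integers,

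$$H=-\sum_{x=1}^{L-1}t_x\,(b_x^\dagger b_{x+1}+b_{x+1}^\dagger b_x)+\sum_xu_x(q_x)+\frac12\sum_{x,y}V(x-y)\,q_xq_y .\tag{1}$$

Here $b_x^\dagger$ raises $q_x$ by one with unit amplitude and annihilates the top state, $t_x\ge0$, and the functions $u_x$ are convex. For $I=\{0,1\}$ this describes spinless fermions in an arbitrary potential, or the charge sector of the infinite-$U$ Hubbard chain. For $I=\{-1,0,1\}$ a site carries a hole, no charge, or a doublon.

The interaction is even, vanishes at infinity and is convex: $J_r=V(r-1)-2V(r)+V(r+1)\ge0$ for $r\ge1$. Extending $V$ to real arguments by linear interpolation, we have

$$V(x)=\sum_{r\ge1}J_r\,(r-|x|)_+ ,\tag{2}$$

where $a_+=\max(a,0)$. The main example is the screened potential of [4],

$$V(r)=e^2\left[\frac1r-\frac1{\sqrt{r^2+4D^2}}\right]\quad(r=1,2,\dots),\qquad V(0)=2e^2 .\tag{3}$$

For it, $0\le J_r\le{\rm const}\cdot e^2r^{-3}\min(1,D^2/r^2)$ when $D\ge1$.

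Let us first consider arbitrary couplings. Let $F_N$ be the free energy at total charge $N$ and any temperature, including zero. *For every $M\ge1$,*

$$F_{N+M}+F_{N-M}-2F_N\ \ge\ G_M\equiv\sum_{j\ {\rm odd},\ 0<j<2M}(2M-j)\,V\!\left(\frac{j(L-1)}{2M-j}\right).\tag{4}$$

For unscreened Coulomb forces and $1\ll M\le L/2$, one has $G_M=2e^2M^2[\ln M+O(1)]/L$. This is the logarithm $\ln(nL)$ of [4], with $n=M/L$.

To prove (4), introduce the heights $h_x=q_1+\dots+q_x$, with $h_x=0$ for $x\le0$ and $h_x=N$ for $x\ge L$. As in the classical problem [10–12], Eq. (2) turns the interaction into a sum over windows,

$$\frac12\sum_{x,y}V(x-y)q_xq_y=\frac12\sum_{r\ge1}J_r\sum_{x\in\mathbb Z}(h_{x+r}-h_x)^2 .\tag{5}$$

A hop changes a single height by $\pm1$. The partition function $Z_N$ is therefore the $K\to\infty$ limit of a sum of ${\rm e}^{-S(h)}$ over integer arrays $h_x(k)$, with $1\le x<L$ and $k$ taken modulo $K$, where

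$$S(h)=\frac\beta K\sum_kH_{\rm diag}\big(h(k)\big)+\sum_{x,k}\vartheta_x\big(h_x(k+1)-h_x(k)\big).\tag{6}$$

Here $H_{\rm diag}$ consists of the last two terms of (1), with $u_x=\infty$ outside $I$. We set $\vartheta_x(0)=0$, $\vartheta_x(\pm1)=\ln(K/\beta t_x)$, and $\vartheta_x=\infty$ otherwise, so that the transfer matrix is $1-\beta H/K+O(K^{-2})$. For large $K$, every term of $S$ is a convex function of a difference of two heights.

Take arrays $h$ and $h'$ of charges $N+M$ and $N-M$. Let $h^+$ and $h^-$ be $(h+h')/2$ rounded up and down; both have charge $N$. If $a,a',a^\pm$ are corresponding height differences, then $a^++a^-=a+a'$ and $|a^+-a^-|\le1$. Hence no convex term, summed over the two arrays, increases when $(h,h')$ is replaced by $(h^+,h^-)$. For the quadratic terms the decrease is explicit:

$$a^2+a'^2-(a^+)^2-(a^-)^2=2\sum_{j\ {\rm odd},\ j>0}\big(|a-a'|-j\big)_+ .\tag{7}$$

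At given $r$ and $k$, the chain meets $L+r-1$ windows, and $a-a'$ sums over them to $2Mr$. The sum of $(|a-a'|-j)_+$ over these windows is thus at least $\big((2M-j)r-j(L-1)\big)_+$. Summing over $r$ with the help of (2) gives

$$S(h)+S(h')\ge S(h^+)+S(h^-)+\beta G_M .\tag{8}$$

We now use the discrete Prékopa–Leindler inequality ([16], in the form of Theorem 1.2 of [17]). It states that if nonnegative functions on $\mathbb Z^d$ satisfy $f_1(h)f_2(h')\le f_3(h^-)f_4(h^+)$ for all $h,h'$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. With (8) this gives $Z_{N+M}Z_{N-M}\le{\rm e}^{-\beta G_M}Z_N^2$, which is (4).

For a uniform chain with summable $V$, the ground-state energy per site has a convex thermodynamic limit $\mathcal E(n)$ [18]. Denote its one-sided derivatives by $\mu_\pm$. *For every initial filling $n_0$ and every increment $n>0$,*

$$\mathcal E(n_0+n)-\mathcal E(n_0)-\mu_+(n_0)\,n\ \ge\ \mathcal E_W(n)\equiv n\sum_{j\ge1}V(j/n).\tag{9}$$

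Indeed, as $2M/L\to n$, the ratio $G_M/L$ tends to $\mathcal E_W(n)-2\mathcal E_W(n/2)$. So $f(n)=\mathcal E(n_0+n)-\mathcal E(n_0)-\mathcal E_W(n)$ satisfies $f(n)\ge2f(n/2)$. Iterating, and using $\mathcal E_W(n)/n\to0$, we obtain $f(n)\ge\mu_+(n_0)n$.

The function $\mathcal E_W$ is the energy of the classical Wigner lattice [10,11], so (9) cannot be improved in general. By convexity it implies

$$\mu_-(n_0+n)-\mu_+(n_0)\ge\sum_{j\ge1}V(j/n).\tag{10}$$

For $n\le1$ the right side is at least $e^2n\ln(nD)$ for the potential (3), and at least $e^2\zeta(\sigma)n^\sigma$ for $V=e^2r^{-\sigma}$. In particular, for $1<\sigma<2$ no plateau can have a square-root edge, whatever its filling and however large the hopping.

We now turn to the Mott transition. Let $I=\{-1,0,1\}$, $t_x=t>0$ and $u_x=Uq^2/2$. Suppose that $V$ is summable and that, in suitable energy units, $t\le1$ and $J_r\le r^{-3}$. For the potential (3) this choice of units does not depend on $D$. Put $\Delta=\mu_+(0)$.

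*For each $s\in(1,2)$ there are constants $U_0,\bar n,C$, depending only on $s$, such that for $U\ge U_0$ and $0<n\le\bar n$,*

$$0\le\mathcal E(n)-\mathcal E(0)-\Delta n-\mathcal E_W(n)\le Cn\left[n^s+\Lambda(n)^{1/2}\right],\qquad \Lambda(n)=\sum_{j\ge1}\ \max_{r\ge j/2n}J_r .\tag{11}$$

*Moreover, $\Delta=U/2+O(1)$.*

The left inequality is (9). To prove the right one, we sum out the virtual pairs, find the energy $\Delta_*$ of one dressed charge, show that $\Delta_*\le\Delta$, and then place dressed charges in separate cells. Below, $c$ and $C$ denote positive constants depending at most on $s$. A large constant $B$ is fixed first, and $U$ is then taken large.

Expand ${\rm e}^{-\beta H}$ in the hopping, with $\beta$ an integer, as in [13]. Each hop moves a charge, creates a pair or annihilates a pair. If doublons are followed upward in imaginary time and holes downward, the world lines do not branch (see also [14]). For initial and final states without holes, a history is therefore a set of disjoint simple oriented curves in $\mathbb Z\times[0,\beta]$. These are closed *loops*, and *lines* running from bottom to top.

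A curve $\gamma$ with $m$ hops and total vertical length $\ell$ has weight

$$z(d\gamma)=t^m{\rm e}^{-U\ell/2-v(\gamma,\gamma)/2}d\gamma,\qquad v(\gamma,\gamma')=\int d\tau\sum_{x,y}V(x-y)\,q_\gamma(x,\tau)\,q_{\gamma'}(y,\tau),\tag{12}$$

where $d\gamma$ stands for summation over shapes and integration over hop times. Each pair of curves contributes ${\rm e}^{-u}$, with $u=\infty$ if they meet and $u=v$ otherwise. By (5), the form $v$ is positive semidefinite.

Divide space-time into boxes $p=\{x\}\times[k,k+1]$, and call the boxes with a given $k$ a row. Let the size $|\gamma|$ be the number of hops plus the number of boxes visited, so that $\max(\ell,m)\le|\gamma|\le\ell+3m$. Put $g(p,p')=(1+|x-x'|)^{-2}$ for boxes in the same row, and $g=0$ otherwise.

Since a curve is simple, its charges alternate in sign at each time. Up to sign, its height $h_\gamma$ is the indicator of the interior of the loop, or of the region to the right of the line. The potential of alternating charges is at most $V(0)\le2$ in modulus, so

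$$|v(\gamma,\gamma')|\le2\ell(\gamma').\tag{13}$$

If $\gamma'$ is a loop, (5) also gives

$$v(\gamma,\gamma')=\int d\tau\sum_xh_{\gamma'}(x)\sum_{y\ne x}J_{|x-y|}\,[h_\gamma(x)-h_\gamma(y)].$$

At each time at most $|\gamma'|$ sites $x$ contribute. The bracket has modulus at most one, and it vanishes unless a charge of $\gamma$ lies between $x$ and $y$. Consequently

$$1-{\rm e}^{-|u(\gamma,\gamma')|}\le \mathbf 1_{\gamma\cap\gamma'\neq\emptyset}+|v(\gamma,\gamma')|\le C|\gamma'|^3\sum_{p\in\gamma,\ p'\in\gamma'}g(p,p').\tag{14}$$

If the horizontal distance between the curves is $d\ge1$, the same formula gives

$$|v|\le C|\gamma'|^2d^{-2},\qquad\text{and for two loops}\qquad|v|\le C|\gamma||\gamma'|\,d^{-3}\times(\text{number of common rows}).\tag{15}$$

A loop has $m\ge2$ hops. It is specified by its lowest hop, at most $C^m$ choices of direction, and $m-1$ vertical lengths, each of which integrates to $O(1/U)$. Hence, for any fixed $B'$ and large $U$,

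$$\int_{\gamma\ni p}t^m{\rm e}^{-U\ell/2+B'|\gamma|}\,d\gamma=O(1/U).\tag{16}$$

For clusters of loops $X=(\gamma_1,\dots,\gamma_k)$, let $\Phi(dX)=(k!)^{-1}\phi(X)\prod_i z(d\gamma_i)$. Here $\phi$ is the sum over connected graphs of $\prod({\rm e}^{-u_{ij}}-1)$. Write $|X|=\sum_i|\gamma_i|$, and let ${\rm diam}\,X$ be the horizontal extent of $X$.

The tree-graph bound [19,20] states that if $\sum_{i<j}u_{ij}\ge-\sum_ib_i$ on every subset, with $b_i\ge0$, then

$$|\phi|\le{\rm e}^{\sum_i b_i}\sum_{\rm trees}\ \prod_{ij}\big(1-{\rm e}^{-|u_{ij}|}\big).$$

We may take $b_i=v(\gamma_i,\gamma_i)/2$, which cancels the self-energies in (12).

Give each link of a tree the extra factor $\omega=1+d^s/(|\gamma||\gamma'|)$. From (14)–(16) and $\sum_dd^{s-3}<\infty$, we have for every loop $\gamma$ and large $U$

$$\int t^{m'}{\rm e}^{-U\ell'/2+(B+2)|\gamma'|}\big(1-{\rm e}^{-|u(\gamma,\gamma')|}\big)\,\omega\,d\gamma'\le|\gamma| .$$

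By the usual induction on depth [21], the sum over trees rooted at $\gamma$, with an extra factor ${\rm e}^{(B+1)|\gamma'|}$ at each other vertex, is at most ${\rm e}^{|\gamma|}$. Also ${\rm diam}\,X\le|X|+\sum_{\rm links}d$, so $(1+{\rm diam}\,X)^s\le C{\rm e}^{|X|}\prod\omega$. Integrating the root with (16) gives

$$\int_{X\ni p}|\Phi|(dX)\,{\rm e}^{B|X|}(1+{\rm diam}\,X)^s\le\epsilon,\qquad\epsilon=O(1/U).\tag{17}$$

Thus the cluster expansion converges [21]. Suppose each loop is given an extra weight $0\le\chi(\gamma)\le{\rm e}^{B|\gamma|}$ vanishing outside a finite region. Then the logarithm of the loop partition function is $\int\Phi(dX)\chi(X)$, where $\chi(X)=\prod_i\chi(\gamma_i)$. The bound (17) is uniform in $D$ because it uses only the dipolar decay of $J_r$.

A line $\Gamma$ supplies the weight $\chi_\Gamma(\gamma)={\rm e}^{-u(\gamma,\Gamma)}$. By (13) and (14),

$$|\chi_\Gamma(X)-1|\le C{\rm e}^{3|X|}\sum_{p\in\Gamma,\ p'\in X}g(p,p'),\tag{18}$$

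and therefore

$$\int|\Phi|(dX)\,|\chi_\Gamma(X)-1|\,{\rm e}^{(B-3)|X|}(1+{\rm diam}\,X)^s\le C\epsilon|\Gamma| .\tag{19}$$

We define the dressed weight of a line on the infinite chain by

$$W(d\Gamma)=z(d\Gamma)\exp\int\Phi(dX)\,[\chi_\Gamma(X)-1].\tag{20}$$

Let us now represent a dressed line as a random walk, using a device from the theory of interfaces [22,23]. Linked loops share a row, so the rows of a cluster fill a time interval $[a,b]$ with integer ends. Let $\phi_{ab}$ be the part of the exponent in (20) that comes from clusters with this interval. It depends only on the portion of $\Gamma$ within $[a,b]$, whose size we denote by $|\Gamma|_{ab}$. By (17) and (18),

$$|\phi_{ab}|\le\eta_{ab}\equiv C\epsilon\,{\rm e}^{-(B-3)(b-a)}|\Gamma|_{ab}.$$

The sum of $\eta_{ab}$ over all integers $a<b$ equals $\epsilon'|\Gamma|$, with a constant $\epsilon'\le C\epsilon$. Adding and subtracting it, we get

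$$W=z\,{\rm e}^{-\epsilon'|\Gamma|}\prod_{0\le a<b\le\beta}\big[1+({\rm e}^{\psi_{ab}}-1)\big],\qquad0\le\psi_{ab}\le C\eta_{ab}.\tag{21}$$

Here $\psi_{ab}=\phi_{ab}+\eta_{ab}$, except that each interval protruding beyond $[0,\beta]$ adds its $\eta$ to the $\psi$ of its intersection with $[0,\beta]$. Omitting these end terms only decreases $W$.

Expanding the product marks a set of intervals. Cut the line at every integer time at which it carries a single charge and which is interior to no marked interval. The weight then factorizes into positive weights $K(dY)$ of the resulting pieces $Y$. Each piece has a duration $\tau$, a displacement $\xi$ and a size $|Y|$. Apart from the end terms in the first and last pieces, $K$ is the same for all pieces and is invariant under translations and spatial reflection. With or without the end terms,

$$\int_{\tau(Y)=\tau}K(dY)\,{\rm e}^{|Y|}\le2\exp\big[-(U/2-C)\tau-(B-4)(\tau-1)\big].\tag{22}$$

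To see this, note that each of the $\tau-1$ interior integer times is crossed by a downward segment or lies inside a marked interval. Multiply the weight by ${\rm e}^{B-4}$ for each such crossing, and by ${\rm e}^{(B-4)(b-a)}$ for each marked interval. The total factor is at least ${\rm e}^{(B-4)(\tau-1)}$. We may now sum over all lines and all markings.

Since $1+\theta({\rm e}^\psi-1)\le{\rm e}^{\theta\psi}$ for $\theta\ge1$, the markings contribute at most ${\rm e}^{C\epsilon|Y|}\le{\rm e}^{|Y|}$. Let $\ell_\uparrow$ and $\ell_\downarrow$ be the upward and downward lengths, so that $\ell=\tau+2\ell_\downarrow$ and $|Y|\le\ell+3m$. Insert $1={\rm e}^{\lambda(\tau+\ell_\downarrow-\ell_\uparrow)}$ with $\lambda=8{\rm e}^6$, and integrate freely over all vertical lengths except the last. This leaves a prefactor ${\rm e}^{-(U/2-2-\lambda)\tau}$ and, for each hop, a factor

$$2{\rm e}^6\left[\frac1\lambda+\frac{{\rm e}^B}{U-4-B-\lambda}\right]\le\frac12 .$$

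Summation over $m$ proves (22).

The straight unmarked piece of duration one has weight at least ${\rm e}^{-U/2-2}$. Together with (22), for $B$ large, this shows that there is a unique $\Delta_*\in[U/2-C,\,U/2+2]$ for which $P(dY)=K(dY){\rm e}^{\Delta_*\tau}$ is a probability measure. Moreover $\int P(dY){\rm e}^{|Y|}\le C$.

The first and last pieces also have bounded total weight after multiplication by ${\rm e}^{\Delta_*\tau}$. The probability that a sequence of $P$-distributed pieces ends at a prescribed time is at most one. Hence, for lines starting at a given site,

$$\int W(d\Gamma)\le C{\rm e}^{-\beta\Delta_*}.\tag{23}$$

Next let $\mathcal C_w$ be the set of lines that stay within distance $w$ of their starting point. For large $w$ and small $\delta\ge0$,

$$\limsup_{\beta\to\infty}\frac1\beta\ln\int_{\mathcal C_w}W(d\Gamma)\,{\rm e}^{-\delta|\Gamma|}\ge-\Delta_*-C(w^{-2}+\delta).\tag{24}$$

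For the proof, keep only pieces with $|Y|\le w/2$, and require the position at every cut to lie in $[-w/2,w/2]$. Let $f(x)=\cos(\pi x/w)$ on this interval and $f=0$ outside it. For $|x|,|\xi|\le w/2$ we have

$$f(x+\xi)+f(x-\xi)\ge2f(x)\cos(\pi\xi/w).$$

By reflection symmetry and induction, the allowed sequences of $k$ pieces have total weight at least $\rho^k$, counted with $P\,{\rm e}^{-\delta|Y|}$, where

$$\rho=\int_{|Y|\le w/2}P(dY)\,{\rm e}^{-\delta|Y|}\cos(\pi\xi/w)\ge1-C(w^{-2}+\delta).$$

Their durations lie between $k$ and $kw$. Some duration $\beta\ge k$ therefore carries weight at least $\rho^\beta/(\beta w)$, and (24) follows.

We next show that $\Delta_*\le\Delta$. A charge might bind to an end of the chain, so we make the ends repulsive. Let $\varphi_x=(1+d_x)^{-1/2}$, where $d_x$ is the distance from $x$ to the exterior of the chain. Add $\varphi_xq_x^2$ to $u_x$, and put $t_x=t{\rm e}^{-\varphi_x}$. This changes energies by $O(\sqrt L)$ and so leaves $\mathcal E(n)$ unchanged.

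A line now acquires a factor at most $\exp(-c\sum_{p\in\Gamma}\varphi_p)$. A cluster acquires a factor $\chi_L(X)\in[0,1]$, which vanishes if $X$ leaves the chain and obeys $1-\chi_L(X)\le2|X|\max_X\varphi$. For any box $p$ and any $p'\in X$,

$$\max_X\varphi\le\varphi_p\,(1+|x-x'|)^{1/2}(1+{\rm diam}\,X)^{1/2}.$$

Since $\sum_r(1+r)^{-3/2}$ converges, (17) and (18) give

$$\int|\Phi|(dX)\,(1-\chi_L)\,|\chi_\Gamma-1|\le C\epsilon\sum_{p\in\Gamma}\varphi_p .\tag{25}$$

For small $\epsilon$, the dressed weight of every line in the modified chain is thus at most $W$.

Let $|\varnothing\rangle$ be the state with all $q_x=0$, and let $|x\rangle$ contain one doublon. By (23),

$$\frac{\langle x|{\rm e}^{-\beta H}|x\rangle}{\langle\varnothing|{\rm e}^{-\beta H}|\varnothing\rangle}\le C{\rm e}^{-\beta\Delta_*}.$$

Hops connect all configurations of a given charge. By the Perron–Frobenius theorem, each diagonal element therefore decays at the rate set by the ground-state energy $E_N$ of its sector. Hence $E_1-E_0\ge\Delta_*$. The modified chain is of the form (1), so (4) with $M=1$ gives $E_N-E_0\ge N\Delta_*$. This proves $\Delta\ge\Delta_*$.

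It remains to construct the crystal. Return to the unmodified chain, and let $\chi_L$ now be the indicator that a cluster lies inside it; (25) still holds. Put $R=\lfloor1/n\rfloor$. Start lines $\Gamma_j$ at those sites $x_j=\lfloor j/n\rfloor$ that are at least $\sqrt L$ from the ends, so that $N/L\to n$.

Let $Q$ be the sum of the matrix elements of ${\rm e}^{-\beta H}$ from this state to all states with $N$ doublons and no holes, divided by $\langle\varnothing|{\rm e}^{-\beta H}|\varnothing\rangle$. Then $E_N-E_0\le-\limsup\beta^{-1}\ln Q$.

All weights are positive, so $Q$ can only decrease if we impose two restrictions. We confine each line to the cell $|x-x_j|\le w$, where $w\le R/8$. We also discard loops of size greater than $R$, and let $\chi_R$ be the indicator that a cluster contains none.

Write $\chi_j=\chi_{\Gamma_j}$. A retained loop is within distance $R$ of a bounded number of cells. Using (13) for these and (15) for the others, we find $\chi_R\prod_{j\in A}\chi_j\le{\rm e}^{C|X|}$ for every set $A$ of lines. For $B$ large, the loops then contribute to $Q$ the exponential of the $\Phi$-integral of

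$$\begin{aligned}\chi_L\Big(\chi_R\prod_j\chi_j-1\Big)={}&\sum_j(\chi_j-1)-\sum_j(1-\chi_L\chi_R)(\chi_j-1)-\chi_L(1-\chi_R)\\&+\chi_L\chi_R\sum_{i<j}(\chi_i-1)(\chi_j-1)\prod_{k>j}\chi_k .\end{aligned}\tag{26}$$

The first term dresses the individual lines. By (19) and (25), the second integrates to at most $C(L^{-1/4}+{\rm e}^{-R})\sum_j|\Gamma_j|$ in modulus. By (17), the third integrates to at most ${\rm e}^{-R}L\beta$.

The last term is the interaction of lines through the polarized insulator. Put $d=|x_i-x_j|\ge|i-j|R$. Either ${\rm diam}\,X>d/4$, or $X$ is at least $d/4$ away from one of the two cells, in which case (15) applies. In both cases,

$$|\chi_i-1||\chi_j-1|\le C{\rm e}^{C|X|}(1+{\rm diam}\,X)^s\,d^{-s}\big(|\chi_i-1|+|\chi_j-1|\big).$$

By (19) and $s>1$, the last term integrates to at most $CR^{-s}\sum_j|\Gamma_j|$ in modulus. Thus, for large $L$ and with $\delta=CR^{-s}$,

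$$Q\ge\exp(-{\rm e}^{-R}L\beta)\int\prod_j\Big[\mathbf 1_{\mathcal C_w}W(d\Gamma_j)\,{\rm e}^{-\delta|\Gamma_j|}\Big]\exp\Big[-\sum_{i<j}v(\Gamma_i,\Gamma_j)\Big].\tag{27}$$

Apply Jensen's inequality to the last factor, normalizing each bracket to a probability measure. Under these measures the lines are independent, and each is symmetric about its site $x_j$. The mean height of line $j$ therefore differs from a unit step at $x_j$ by a function that is supported in the cell, is bounded by one, and has zero sum. Summation by parts gives

$$\langle v(\Gamma_i,\Gamma_j)\rangle\le\beta\Big[V(x_i-x_j)+Cw^2\max_{r\ge|i-j|/2n}J_r\Big].\tag{28}$$

The distance $x_{j+k}-x_j$ takes only the integer values adjacent to $k/n$, and its average over $j$ is $k/n$. Hence $L^{-1}\sum_{i<j}V(x_i-x_j)\to\mathcal E_W(n)$. Combining (24), (27) and (28), and letting $L\to\infty$, we arrive at

$$\mathcal E(n)-\mathcal E(0)\le n\Delta_*+\mathcal E_W(n)+Cn\big(w^{-2}+R^{-s}+w^2\Lambda\big)+{\rm e}^{-R}.\tag{29}$$

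Take $w=\min(\Lambda^{-1/4},R/8)$, which is large for small $n$ because $\Lambda\le Cn^3$. Since $\Delta_*\le\Delta$, this proves (11). Letting $n\to0$ in (29) shows in addition that $\Delta=\Delta_*$.

Let us apply (11) to the Coulomb potential (3). Interpolation between lattice sites changes $\mathcal E_W$ only by $O(n^4)$. With $s=3/2$ we obtain, uniformly in $D\geq1$,

$$\mathcal E(n)=\mathcal E(0)+\Delta n+e^2n^2\mathcal F(nD)+O(n^{5/2}).\tag{30}$$

Here $\mathcal F$ is the lattice sum evaluated in [4,5],

$$\mathcal F(y)=\sum_{j\ge1}\left[\frac1j-\frac1{\sqrt{j^2+4y^2}}\right]=\ln y+\gamma_E+\frac1{4y}-2\sum_{k\ge1}K_0(4\pi ky),$$

and $\gamma_E$ is Euler's constant. The term $1/4y$ appears because our $\Delta$ already includes the image-force shift.

The compressibility must be averaged over a small range of densities, since already the classical energy has a cusp at every rational $n$ [24]. Define $\kappa^{-1}=[\mathcal E(n+\nu)-2\mathcal E(n)+\mathcal E(n-\nu)]/\nu^2$ with $\nu=n^{9/8}$. The two forms of $\mathcal F$ show that $y^2(y^2\mathcal F)''''$ is bounded. Taylor's formula and (30) then give

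$$\kappa^{-1}=e^2\,(y^2\mathcal F)''\big|_{y=nD}+O(n^{1/4}),\tag{31}$$

again uniformly in $D$. For $nD\gg1$ this becomes

$$\kappa^{-1}\simeq2e^2\left[\ln(nD)+\gamma_E+\tfrac32\right],\tag{32}$$

independently of $t$ and $U$.

For $nD\ll1$ we have $\Lambda\le CD^2n^5$. At fixed couplings, (11) then shows that the nonlinear part of the energy is asymptotically $2\zeta(3)e^2D^2n^4$ throughout $D^{-2/(3-s)}\ll n\ll D^{-1}$. As $s\to2$, the lower limit approaches the melting scale $n\sim D^{-2}$ estimated in [4].

Finally, take $V(r)=e^2r^{-\sigma}$ with $1<\sigma<2$ and $V(0)=2e^2$, and choose $s>\sigma$. Then $\Lambda\le Cn^{2+\sigma}$, and the right side of (11) is $o(n^{1+\sigma})$. Since $\mathcal E$ is convex, the asymptotic relation may be differentiated, with the result

$$n(\mu)\simeq\left[\frac{\mu-\Delta}{(1+\sigma)\,\zeta(\sigma)\,e^2}\right]^{1/\sigma},\qquad\mu\downarrow\Delta .\tag{33}$$

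In conclusion, the Wigner-crystal energy bounds the equation of state of the chains (1) at all couplings and fillings, Eqs. (4) and (9). Near the Mott transition at large $U$, it gives the exact leading singularity with a controlled error, Eq. (11). The upper bound is proved only for the three-state model at large $U$, and spin dynamics at finite $U$ is not included. We have not derived the return to the square-root law at $n\lesssim D^{-2}$, nor addressed the strong-coupling renormalization of the gap conjectured in [4].
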